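\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\gp}{\operatorname{gp}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Homotopy invariance for the $K$-theory of monoid algebras}
\author{Claude}
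\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\emph{Abstract.}
We determine all commutative, cancellative, torsion-free monoids $M$ of finite rank, finitely generated or not, whose algebra $R[M]$ over a regular ring $R$ is $K$-regular. The answer is an elementary condition on factorizations in $M$. It does not depend on $R$, and it is already forced by $K_2$-regularity. The nilpotence theorem for toric varieties is a special case. We give applications to a question of Gubeladze and to non-scalar endomorphisms of toric varieties.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
A ring $A$ is called $K_n$-regular if $K_n(A) \to K_n(A[t_1, \ldots, t_s])$ is an isomorphism for all $s$, and $K$-regular if this holds for all $n$. Regular rings are $K$-regular by Quillen \cite{Quillen}. A basic problem in the $K$-theory of monoid algebras is to find out how far this extends. Let $R$ be a regular ring and let $M$ be a submonoid of a torsion-free abelian group. When is $R[M]$ a $K$-regular ring? If $M$ has no non-trivial units, when is $K_*(R[M]) = K_*(R)$?

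For $K_0$, the answer is given by Gubeladze's solution of Anderson's conjecture: the condition is that $M$ be seminormal (see \cite{Gub-A} and \cite[Chap.~8]{BG}). For the full $K$-theory, there are two known sources of positive results. The first is the class of free monoids and their filtered colimits. The second is the class of $c$-divisible monoids for $c \ge 2$, and more generally the colimits of sequences of dilations $m \mapsto c_im$ with $c_i \ge 2$. The latter case is the nilpotence conjecture. It was proved in characteristic zero by Gubeladze \cite{Gub-N}, \cite{Gub-G}, and in general by Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW-0}, \cite{CHWW-p}, \cite{CHWW-m}.

The results in the opposite direction mainly concern finitely generated monoids. Gubeladze \cite{Gub-S} asked whether $K_1$ already singles out the free monoids, once divisibility is excluded. Krishna and Sarwar \cite{KS} showed that it does not: the algebra $R[x_1, \ldots, x_4]/(x_1x_2 - x_3x_4)$ is $K_1$-regular for every regular $\Q$-algebra $R$. Recently, Haesemeyer and Henderson-Walshe \cite{HH} proved that a $K_2$-regular normal affine toric variety over a field of characteristic zero is smooth.

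\subsection{The characterization of $K$-regularity}
In this paper, we solve the problem for all monoids of finite rank. A {\sl face} of $M$ is a submonoid which contains all divisors of its elements. We write $F_m$ for the face generated by $m$, and $M[-W]$ for the localization of $M$ at a face $W$. An {\sl atom} is a non-unit which is not a sum of two non-units.

\begin{defn}\label{defn:AF}
We call $M$ {\sl almost free} if it is seminormal and satisfies the following.
\begin{enumerate}
\item[(D)] For every $m \in M$, the divisors of $m$ generate the group $\gp(F_m)$.
\item[(A)] For every face $W$ and all pairwise non-associate atoms $x_1, \ldots, x_t$ of $M[-W]$, the face of $M[-W]$ which they generate is $\gp(W) \oplus \N x_1 \oplus \cdots \oplus \N x_t$.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:Main-1}
Let $M$ be a commutative, cancellative, torsion-free monoid of finite rank, with group of units $U$. Then the following are equivalent.
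\begin{enumerate}
\item $R[M]$ is $K_2$-regular for some non-zero regular ring $R$.
\item $R[M]$ is $K$-regular for every regular ring $R$.
\item $K(R[U]) \to K(R[M])$ is a weak equivalence for every regular ring $R$.
\item $M$ is almost free.
\end{enumerate}
\end{thm}

There is no restriction on the characteristic of $R$, and $M$ need not be normal. Neither of (D) and (A) implies the other. The monoid of \cite{KS} satisfies only (D), and the monoid $\{0\} \cup \{(n,s) \in \Z \times \Q \mid s > |n|\}$ satisfies only (A).

A finitely generated monoid is generated by its atoms and units. So the theorem extends the result of \cite{HH} as follows.

\begin{cor}\label{cor:FG}
If $M$ is finitely generated and $R \neq 0$ is regular, then $R[M]$ is $K_2$-regular if and only if $M \simeq \Z^a \times \N^b$.
\end{cor}

\subsection{Gubeladze's question}
By \cite{KS}, one cannot replace $K_2$ by $K_1$ in Theorem~\ref{thm:Main-1}. In characteristic zero, the test in degree two does not even need polynomial variables.

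\begin{thm}\label{thm:Main-2}
Let $M$ be seminormal of finite rank with no non-trivial units. Suppose that $K_i(R) \to K_i(R[M])$ is an isomorphism for $i \le 2$, for one regular ring $R$ with $R \otimes \Q \neq 0$. Then it is an isomorphism for all $i$ and all regular rings $R$.
\end{thm}

On the other hand, freeness and divisibility do not account for all cases of homotopy invariance. If one only asks that $\gp(M)$ be finitely generated, then Gubeladze's question has a negative answer in all degrees at once.

\begin{thm}\label{thm:Main-3}
There is a normal monoid $M$ with no non-trivial units and $\gp(M) = \Z^4$, which is not a filtered colimit of free monoids, such that $R[M]$ is $K$-regular and $K(R) \simeq K(R[M])$ for every regular ring $R$.
\end{thm}

\subsection{The nilpotence theorem}
The colimit of a sequence of dilations is seminormal and satisfies (D), and its localizations have no atoms. Thus Theorem~\ref{thm:Main-1} contains the nilpotence theorem over commutative regular rings, which we do not use in the proof. It also applies to other endomorphisms.

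\begin{thm}\label{thm:Main-4}
Let $N$ be a finitely generated normal monoid with no non-trivial units. Let $\phi$ be an injective endomorphism of $N$, no eigenvalue of which is a root of unity. If $R$ is regular, then every element of $K_*(R[N])/K_*(R)$ is killed by a power of $\phi_*$.
\end{thm}

We do not know whether Theorem~\ref{thm:Main-1} holds in infinite rank. Nor do we settle whether every $K_2$-regular affine variety is regular. In characteristic zero, this is known for local complete intersections by Shen \cite{Shen}.

\subsection{Outline of the proofs}
As in \cite{CHWW-p} and \cite{CHWW-m}, we use trace methods to pass to the cyclic bar construction of $M$. The question becomes whether its component of weight $m$ has the homology of the group $\gp(F_m)$. The new work lies in deciding when this happens.

In \S~\ref{sec:Review}, we attach to $M$ a face $S$ which consists, roughly speaking, of sums of arbitrarily small elements. In \S~\ref{sec:Low}, we extract (A) and a weak form of (D) from cocycles of degrees one and two. In \S~\ref{sec:Structure}, we show that these conditions make $M$ free modulo $S$, and that one can approximately divide by integers in the directions of $S$. The central part is \S~\ref{sec:Vanish}. There we prove that the lowest obstruction group is both killed by and divisible by an ideal coming from $S$. In \S~\ref{sec:MT}, we return to $K$-theory and prove the above theorems.

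\section{Review of monoids and their geometry}\label{sec:Review}
A regular ring is commutative and Noetherian, and $K$-theory is non-connective. A monoid $M$ is a submonoid of a torsion-free abelian group, written additively. We put $G = \gp(M)$ and denote the group of units by $U$. The rank of $M$ is $\dim G_{\Q}$.

\subsection{Faces}
For $a, b \in G$, we write $a \le b$ if $b - a \in M$. The divisors of $m$ are the elements $a$ with $0 \le a \le m$. Two elements are {\sl associate} if they differ by a unit. The face $F_m$ consists of the divisors of the multiples of $m$, and we put $G_m = \gp(F_m)$. The {\sl interior} of a face $F$ is $\Int F = \{m \mid F_m = F\}$. We write $F \vee F'$ for the face generated by $F$ and $F'$. The faces of $M[-W] = M + \gp(W)$ are the $F[-W]$, where $F \supset W$ is a face of $M$.

Suppose that $M$ has finite rank. Then a proper inclusion of faces strictly increases the rank, so every face has non-empty interior. An element of $F$ lies in $\Int F$ exactly when it is an interior point of the cone $\R_+F \subset \gp(F)_{\R}$.

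One calls $M$ {\sl seminormal} if $g \in G$ and $2g, 3g \in M$ imply $g \in M$. Equivalently, $g \in M$ whenever $kg \in M$ for all $k \gg 0$. This property passes to faces and localizations. The following fact is standard (compare \cite[Proposition~2.40]{BG}).

\begin{lem}\label{lem:SN}
Let $F$ be a face of a seminormal monoid of finite rank and let $g \in \gp(F)$. If $cg \in \Int F$ for some $c \ge 1$, or equivalently, if $g$ is an interior point of $\R_+F$, then $g \in \Int F$.
\end{lem}
\begin{proof}
For $0 \le i < c$ and $k \gg 0$, we have $ig + kcg \in F$. So all large multiples of $g$ lie in $F$, and hence so does $g$. It generates the same face as $cg$.
\end{proof}

\subsection{Small elements}
Let $F$ have finite rank. Choose a linear form $h_F$ in the relative interior of the dual cone of $\R_+F$. The faces generated by the sets $\{a \in F \mid h_F(a) < \epsilon\}$ decrease as $\epsilon \to 0$, so they stabilize. We denote the stable face by $S(F)$. For example, $S(\N^r) = 0$ and $S(\Q_+^r) = \Q_+^r$.

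\begin{lem}\label{lem:Small}
The following hold.
\begin{enumerate}
\item If $y$ is an interior point of $\R_+F$, then so is $y - b$ for every $b \in \R_+F$ with $h_F(b)$ sufficiently small.
\item The form $h_F$ takes arbitrarily small values on $\Int S(F)$, and is bounded away from zero on $F \setminus S(F)$.
\item If $F$ is a face of $F'$, then $h_{F'}$ is bounded on $F$ by a multiple of $h_F$, and $S(F) \subset S(F')$.
\item Every homomorphism $F \to \N$ vanishes on $S(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
Modulo its largest linear subspace, the closure of $\R_+F$ is a pointed cone on which $h_F$ is strictly positive away from the origin. This gives (1). If a set generates a face of rank $r$, then so do at most $r$ of its elements, and their sum is interior. This gives (2). Finally, every linear form which is non-negative on $F$ is bounded there by a multiple of $h_F$. This gives (3) and (4), and shows that $S(F)$ does not depend on $h_F$.
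\end{proof}

\subsection{The cyclic bar construction}\label{sec:Cyc}
The cyclic bar construction $B(M)$ has $q$-simplices $M^{q+1}$. It is the disjoint union of the cyclic subsets $B_m(M)$, formed by the tuples $(a_0, \ldots, a_q)$ with sum $m$. Its chain complex is the Hochschild complex $HH(\Z[M])$. We have $B_m(M) = B_m(F_m) \subset B_m(G_m)$, and the last simplicial set is the nerve of the group $G_m$. We define
\[
C_m = \Cone\big(\Z[B_m(M)] \to \Z[B_m(G_m)]\big),
\]
using unnormalized chains. Adding $a \in M$ to the entry $a_0$ gives a chain map $C_m \to C_{m+a}$. In this way, $\bigoplus_m C_m$ is a complex of $\Z[M]$-modules.

For $m \in \Int M$, let $X_m = X_m(M)$ be the simplicial set whose $q$-simplices are the tuples $(y_0, \ldots, y_q) \in G^{q+1}$ with
\[
y_0 \le y_1 \le \cdots \le y_q \le y_0 + m.
\]
The group $G$ acts freely on $X_m$ with quotient $B_m(M)$, and multiplication by $a$ is induced by the inclusion $X_m \subset X_{m+a}$. We thus have a natural spectral sequence
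\begin{equation}\label{eqn:SS}
E^2_{l,i} = H_l(G, \wt{H}_i(X_m)) \Rightarrow H_{l+i+1}(C_m).
\end{equation}
It is well known that $B_n(\N) \to B_n(\Z)$ is a weak equivalence for $n > 0$. Hence $X_n(\N^s)$ is contractible for every $n \in \Int \N^s$.

We shall also use the following weakening of (D).
\begin{enumerate}
\item[(D$'$)] For every $m \in M$, a homomorphism $G_m \to \Z$ which kills all divisors of $m$ is zero.
\end{enumerate}
Both (D$'$) and (A) are inherited by faces.

\section{Cohomology in low degrees}\label{sec:Low}
For toric varieties in characteristic zero, the obstructions used in this section correspond to the torsion and cotorsion of differential forms studied in \cite{HH}. We work with cochains, so that neither finite generation nor the characteristic plays a role.

\begin{prop}\label{prop:Low}
Let $M$ be seminormal of finite rank and let $k$ be a field. If $H_i(C_m \otimes k) = 0$ for all $m \in M$ and $i \le 2$, then $M$ satisfies {\rm (D$'$)} and {\rm (A)}.
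\end{prop}
\begin{proof}
Hochschild homology commutes with localization, so the hypothesis passes to every $M[-W]$. It is therefore enough to prove (A) for the atoms of $M$ itself.

The map $H^i(G_m, k) \to H^i(B_m(M), k)$ is bijective for $i = 1$ and injective for $i = 2$. The simplicial set $B_m(M)$ has one vertex, and its edges are the divisors of $m$. So we have the following.
\begin{enumerate}
\item[(H1)] Let $\alpha$ be a $k$-valued function on the divisors of $m$ such that $\alpha(a+b) = \alpha(a) + \alpha(b)$ whenever $a + b \le m$. Then $\alpha$ extends uniquely to a homomorphism $G_m \to k$.
\item[(H2)] If $\alpha, \beta: G_m \to k$ are linearly independent homomorphisms, then $\alpha(a)\beta(b) \neq 0$ for some $a, b \in M$ with $a + b \le m$.
\end{enumerate}
Indeed, (H2) holds because $\alpha \cup \beta \neq 0$ in $H^2(G_m, k)$. The uniqueness in (H1) gives (D$'$), since a surjection $G_m \to \Z$ induces a non-zero map to $k$.

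Let $m = x_1 + \cdots + x_t$ be a sum of pairwise non-associate atoms, and write $x_I$ for its subsums. We call $m$ {\sl rigid} if each of its divisors is associate to a subsum. If all proper subsums are rigid, then no $x_i$ divides $m - x_i$, and hence
\begin{equation}\label{eqn:Subsum}
x_I \le x_J \ \Rightarrow \ I \subset J.
\end{equation}

\noindent{\bf Claim:} Every such sum $m$ is rigid.

Choose a counterexample for which the rank of $F_m$ is minimal, and then $t$ is minimal. Then $t \ge 2$ and all proper subsums are rigid. Consider the divisors of $m$ which are associate to neither $0$ nor $m$. Let $\Omega$ be the set of those which are associate to a subsum, and let $\Omega' \neq \emptyset$ be the set of the others. The set $\Omega$ is stable under passing to non-unit divisors and under $b \mapsto m - b$. It follows that no element of $\Omega$ is comparable with an element of $\Omega'$, and that
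\begin{equation}\label{eqn:Disjoint}
a \in \Omega, \ b \in \Omega' \ \Rightarrow \ a + b \not\le m.
\end{equation}

Put $\alpha(x_1) = 1$, $\alpha(x_2) = -1$ and $\alpha(x_i) = 0$ for $i > 2$. Set $\alpha(u + x_I) = \sum_{i \in I} \alpha(x_i)$ for $u \in U$, and $\alpha = 0$ on $\Omega'$. Note that $\alpha(m) = 0$. By \eqref{eqn:Subsum} and \eqref{eqn:Disjoint}, this function is well defined and additive in the sense of (H1). So it extends to a non-zero homomorphism on $G_m$. It kills all divisors of each $b \in \Omega'$. By the uniqueness in (H1) for $b$, no element of $\Omega'$ lies in $\Int F_m$.

Now write $m = y_1 + \cdots + y_q$ with $q \ge 2$ and all $y_i \in \Omega'$. The proper non-empty subsums lie in $\Omega'$, so they generate proper faces of $F_m$. Thus no $y_i$ lies in the face generated by the others, and $q$ is at most the rank of $M$. Take $q$ maximal. Then the $y_i$ are pairwise non-associate atoms, and their proper subsums are rigid by the choice of $m$. The above construction, applied to the $y_i$, gives a homomorphism $\beta: G_m \to k$ with $\beta(y_1) = 1$ which kills all divisors of $m$ outside $\Omega'$. The maps $\alpha$ and $\beta$ are linearly independent, so \eqref{eqn:Disjoint} contradicts (H2). This proves the claim.

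It follows from the claim and (H1) that
\begin{equation}\label{eqn:Basis}
(U \oplus \Z^t) \otimes k \xrightarrow{\simeq} G_m \otimes k.
\end{equation}
If $F_m$ had an atom $y$ not associate to any $x_i$, then \eqref{eqn:Basis} for $m + y$ would give a different dimension for $G_m \otimes k$. So there is no such atom. By rigidity and \eqref{eqn:Subsum}, no non-unit $b \in M$ satisfies $2b \le m$. Lemmas~\ref{lem:SN} and~\ref{lem:Small}(1) then show that $h_{F_m}$ is bounded away from zero on the non-units. Hence $F_m$ is generated by $U$ and its atoms, and $U \oplus \N^t \to F_m$ is surjective.

The kernel of $U \oplus \Z^t \to G_m$ embeds in $\Z^t$. Its tensor product with $k$ is zero, by \eqref{eqn:Basis} and because $G_m$ is torsion-free. So this kernel is zero, and (A) follows.
\end{proof}

\section{Analysis of almost free monoids}\label{sec:Structure}
In this section and in \S~\ref{sec:Ann} and \S~\ref{sec:Div}, we let $M$ be a seminormal monoid of finite rank $r$ which satisfies (D$'$) and (A). We put $h = h_M$, $S = S(M)$ and $H = \gp(S)$.

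\begin{lem}\label{lem:Span}
For every $\epsilon > 0$, the set $\{z \in S \mid h(z) < \epsilon\}$ spans $H_{\Q}$.
\end{lem}
\begin{proof}
The spans of these sets equal a fixed subspace $V$ for all $\epsilon \le \epsilon_0$. Choose $e \in \Int S$ and a basis $b_1, \ldots, b_t \in S$ of $V$ with $h(e) + \sum h(b_i) < \epsilon_0$. Suppose that $g \in H$ is sufficiently close to $V_{\R}$. After subtracting an integral combination of the $b_i$, we have $g = w + \sum \theta_ib_i$ with $0 \le \theta_i < 1$ and $w \in H_{\R}$ close to zero. Then $g + e$ is an interior point of $\R_+S$ with $h(g+e) < \epsilon_0$. By Lemma~\ref{lem:SN}, it lies in $S$, and hence in $V$. Since $e \in V$, we get $g \in V$.

The image of $H$ in $H_{\R}/V_{\R}$ is therefore discrete, and so it is a free abelian group. All divisors of $e$ lie in $V$. By (D$'$) for $e$, this image is zero.
\end{proof}

Let $\Gamma$ be the closure of $G + H_{\R}$ in $G_{\R}$. By rounding the coordinates in a basis of $H_{\Q}$ given by Lemma~\ref{lem:Span}, we find for every $y \in \Gamma$ elements
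\begin{equation}\label{eqn:Approx}
g = y + w + b \in G, \qquad b \in \R_+S,
\end{equation}
with $w \in G_{\R}$ and $h(b)$ arbitrarily small.

\begin{prop}\label{prop:Structure}
The following hold.
\begin{enumerate}
\item $M[-S] = H \oplus \N^s$ for some $s \ge 0$.
\item Let $\pi: G \to \Z^s$ be the projection. Every $m \in \Int M$ is a sum of elements $x \in M$ for which $\pi(x)$ is zero or a standard basis vector.
\item The divisors of each $m \in \Int M$ span $G_{\Q}$.
\end{enumerate}
\end{prop}
\begin{proof}
Small elements of $S$ divide $m$ by Lemmas~\ref{lem:SN} and~\ref{lem:Small}(1). So (3) follows from (1), (2) and Lemma~\ref{lem:Span}. We prove (1) and (2) by induction on $r$, and we may assume $S \neq M$. Let us call $a \in M \setminus S$ {\sl thin} if it is not a sum of two elements of $M \setminus S$.

\smallskip
\noindent{\bf Claim:} If $a$ is thin and $S \subset F_a$, then $F_a[-S] = H \oplus \N a$.

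Let $F \supset S$ be a proper face. Since $S(F) \subset S$, the induction hypothesis gives
\begin{equation}\label{eqn:Face}
F[-S] = H \oplus \N^t \quad \mbox{for some } t.
\end{equation}
Suppose that $F_a$ is such a face, and decompose $a$ using (2) for $F_a$. Exactly one summand lies outside $S$, so the image of $a$ in $\N^t$ is a basis vector. This image is interior, so $t = 1$, as required.

Suppose now that $F_a = M$. The identity component $\Gamma_0$ of $\Gamma$ is a linear subspace containing $H_{\R}$, and $G$ maps onto the lattice $\Gamma/\Gamma_0$ in $G_{\R}/\Gamma_0$. All divisors of $a$ lie in $H \cup (a + H)$. By (D$'$), the codimension of $\Gamma_0$ is at most one.

The space $\Gamma_0$ contains no interior point $y$ of $\R_+M$. Otherwise, \eqref{eqn:Approx} for small positive multiples of $y$ would give arbitrarily small elements of $\Int M$, and so $S = M$. Hence $\Gamma = \nu^{-1}(\Z)$ for a linear form $\nu$ with $\nu(G) = \Z$ and $\nu(M) \subset \N$. If $n = \nu(a) \ge 2$, then \eqref{eqn:Approx} for $y = a/n$ and Lemma~\ref{lem:Small}(1) give an element $g$ with $g, a - g \in \Int M$. This is impossible as $a$ is thin. Thus $\nu(a) = 1$.

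Let $W$ be the proper face $M \cap \Ker(\nu)$, which contains $S$. Then $a$ is an interior atom of $M[-W]$, and (A) gives $M[-W] = \gp(W) \oplus \N a$. By \eqref{eqn:Face}, the group $G/(H + \Z a) \simeq \gp(W)/H$ is free. It vanishes by (D$'$), so $W = S$. This proves the claim.

\smallskip
Fix $m \in \Int M$. Let $q(\epsilon)$ be the largest $q$ such that $m + z$ is a sum of $q$ elements of $M \setminus S$ for some $z \in S$ with $h(z) < \epsilon$. It is finite by Lemma~\ref{lem:Small}(2), and it has a constant value $q$ for small $\epsilon$. For such an $\epsilon$, write $m + z = b_1 + \cdots + b_q$ with $b_i \notin S$ and $h(z) < \epsilon/2$. Choose $e \in \Int S$ with $qh(e) < \epsilon/2$. Each $b_i + e$ is thin by the maximality of $q$, so it is an atom of $M[-S]$ by the claim. The sum of these atoms is interior. Now (1) follows from (A).

For $a \in M$, let $|a|$ be the sum of the coordinates of $\pi(a)$. Let $e \in \Int S$. If $|a| \ge 2$, then $a + e$ is not thin, by the claim. By induction on $n = |a| \ge 1$, the element $a + (n-1)e$ is therefore a sum of elements $x \in M$ with $|x| = 1$. To get (2), we apply this to $a = m - (|m|-1)e$, which lies in $M$ when $h(e)$ is small.
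\end{proof}

\section{The vanishing theorem}\label{sec:Vanish}
Since $\Int M$ is an ideal of $M$, the sum $C = \bigoplus_{m \in \Int M} C_m$ is a complex of $\Z[M]$-modules. We study the action of $\Int S$ on its homology.

\subsection{Annihilation}\label{sec:Ann}
The idea is to contract a cycle along a straight line in $G_{\Q}$, and then to round back to $G$. A barycentric subdivision absorbs the rounding errors.

\begin{lem}\label{lem:Contract}
Let $m \in \Int M$, $e \in \Int S$ and $d = (r+1)e$. Then $X_m \subset X_{m + (i+3)d}$ induces the zero map on $\wt{H}_i$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:Structure}(1), the group of any face containing $S$ is a direct summand of $G$. So Lemma~\ref{lem:SN} gives
\begin{equation}\label{eqn:Sat}
G \cap (\Q_+M + \Q_{>0}\,e) \subset M.
\end{equation}

Let $\zeta$ be a reduced $i$-cycle of $X_m$, and let $V \subset G$ be its finite set of vertices. Call a map $f: V \to G$ {\sl admissible} if
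\[
-d \le f(y_l) - f(y_k) \le m + d
\]
for every simplex $(y_0, \ldots, y_i)$ of $\zeta$ and all $k \le l$. The vertices of the barycentric subdivision of such a simplex are the non-empty subsets $P \subset \{0, \ldots, i\}$. We put
\[
f^{\sharp}(P) = f(y_{\max P}) + (\#P - 1)d.
\]
This rule is compatible with faces. It is increasing along each flag, with total increment at most $m + (i+1)d$. So it carries the subdivision of $\zeta$ to a cycle $f^{\sharp}\zeta$ of $X_{m + (i+1)d}$.

Let $u, u'$ be two increasing rules, compatible with faces, such that $u \le u'$ and $u'(P') \le u(P) + m + (i+3)d$ for $P \subset P'$. The prism operator shows that they give homologous cycles in $X_{m+(i+3)d}$. Taking $u(P) = y_{\max P}$, we see that $\zeta$ is homologous to ${\rm id}^{\sharp}\zeta$. Next, let $f, f'$ be admissible with $-d \le f' - f \le d$. Comparing both $f^{\sharp}$ and $f'^{\sharp}$ with $f'^{\sharp} + d$, we see that $f^{\sharp}\zeta$ and $f'^{\sharp}\zeta$ are homologous.

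We now construct a sequence of admissible maps. Decompose $m$ as in Proposition~\ref{prop:Structure}(2). Let $\lambda: \Z^s \to G + H_{\Q}$ be the homomorphism which sends each basis vector to the average of the summands lying over it. Then $\lambda$ is a section of $\pi$, we have $\lambda(\N^s) \subset \Q_+M$, and $m - \lambda\pi(m) \in S$. For rational $0 \le t \le 1$, the homomorphism
\[
\phi_t = (1-t)\,{\rm id} + t\lambda\pi : G \to G + H_{\Q}
\]
satisfies $\phi_t(M) \subset \Q_+M$ and $m - \phi_t(m) \in \Q_+M$.

By Proposition~\ref{prop:Structure}(3) for the face $S$, there is a basis of $H_{\Q}$ consisting of divisors of $e$. Rounding in this basis gives a map of sets $\rho: G + H_{\Q} \to G$, which is the identity on $G$, such that both $y - \rho(y)$ and $re - (y - \rho(y))$ lie in $\Q_+S$. By \eqref{eqn:Sat}, every $f_t = \rho\phi_t$ is admissible. For large $n$, we have
\[
\tfrac{1}{2}e \pm \tfrac{1}{n}(\lambda\pi(y) - y) \in \Q_+S \quad \mbox{for all } y \in V.
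\]
So \eqref{eqn:Sat} also gives $-d \le f_{t + 1/n} - f_t \le d$ on $V$. As $f_0 = {\rm id}$, we conclude that $\zeta$ is homologous to $f_1^{\sharp}\zeta$.

Finally, $f_1 = \rho\lambda\pi$, and $\pi(\zeta)$ bounds a chain $\eta$ of the contractible simplicial set $X_{\pi(m)}(\N^s)$. The map $\rho\lambda$ satisfies the admissibility inequalities on all simplices of this set, again by \eqref{eqn:Sat}. Thus $(\rho\lambda)^{\sharp}\eta$ is a chain of $X_{m + (i+2)d}$ with boundary $f_1^{\sharp}\zeta$.
\end{proof}

\begin{cor}\label{cor:Ann}
For $j \ge 1$, put $c = j(j+2)(r+1)$. Then $ce$ acts by zero on $H_j(C)$ for every $e \in \Int S$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:Contract}, the element $(j+2)(r+1)e$ acts by zero on the terms of \eqref{eqn:SS} with $i \le j-1$. The resulting filtration of $H_j(C)$ has at most $j$ non-zero quotients.
\end{proof}

\subsection{Divisibility}\label{sec:Div}
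We need a version of the classical excision for analytic isomorphisms. For an element $z$ of a ring $\Lambda$, we write $\Cone(z)$ for the complex $\Lambda \xrightarrow{z} \Lambda$.

\begin{lem}\label{lem:Exc}
Let $\Lambda \to \Lambda'$ be a surjection of commutative rings which are free over $\Z$. Suppose that $z \in \Lambda$ acts bijectively on its kernel $I$. Then $HH(\Lambda) \to HH(\Lambda')$ becomes a quasi-isomorphism after tensoring with $\Cone(z)$.
\end{lem}
\begin{proof}
Regard $T = \Cone(z)$ as a complex of bimodules, and let all tensor products be derived. Since $I$ is a $\Lambda[z^{-1}]$-module, we have $T \otimes_{\Lambda \otimes \Lambda} I = 0$ and $T \simeq \Lambda' \otimes_{\Lambda} T \simeq \Lambda' \otimes_{\Lambda} T \otimes_{\Lambda} \Lambda'$. Hence
\[
T \otimes_{\Lambda \otimes \Lambda} \Lambda \simeq T \otimes_{\Lambda \otimes \Lambda} \Lambda' \simeq (\Lambda' \otimes_{\Lambda} T) \otimes_{\Lambda' \otimes \Lambda'} \Lambda'. \qedhere
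\]
\end{proof}

The simplices of a cycle may have entries in proper faces of $M$, from which no element of $\Int S$ can be subtracted. We get around this by moving small elements from one entry to another, which enlarges the faces step by step. Formal variables keep track of these moves.

\begin{prop}\label{prop:Div}
Suppose that $H_i(C) = 0$ for $i < j$, and let $c \ge 1$. Then $H_j(C)$ is the sum of the images of the operators $ce$ on $H_j(C)$, where $e \in \Int S$.
\end{prop}
\begin{proof}
Let $\gamma$ be a $j$-cycle of $C_m$, with $m \in \Int M$. Choose a finite set $A \subset M$ which contains $m$ and the entries of all simplices of $B_m(M)$ occurring in $\gamma$.

\smallskip
\noindent{\bf Step~1: An auxiliary monoid.}
We define a set $\sT$ of words in $A$, and a face $W_{\tau}$ for each $\tau \in \sT$. The empty word lies in $\sT$, and its face is $U$. Given $\tau \in \sT$ and $a \in A$, we put $\tau a$ in $\sT$ if and only if $S(F_a \vee W_{\tau}) \not\subset W_{\tau}$. In this case, we set
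\[
W_{\tau a} = W_{\tau} \vee S(F_a \vee W_{\tau}).
\]
The rank increases at each step, so $\sT$ is finite. All $W_{\tau}$ lie in $S$ by Lemma~\ref{lem:Small}(3).

Let $G^+$ be the direct sum of $G$ and the free abelian group on symbols $z_{\tau}$, for the non-empty $\tau \in \sT$. Put $w_{\emptyset} = 0$ and $w_{\tau a} = w_{\tau} + z_{\tau a}$. Let $N_0 \subset G^+$ be generated by $A$, the $z_{\tau}$, and the elements
\begin{equation}\label{eqn:Gens}
a + w_{\tau} - kz_{\tau a} \qquad (\tau a \in \sT, \ k \ge 0).
\end{equation}
Let $N$ be the seminormal monoid $\{n \in G^+ \mid kn \in N_0 \mbox{ for all } k \gg 0\}$.

For non-empty $\tau$, let $J_{\tau}$ be the ideal of those $n \in N$ with $n - kz_{\tau} \in N$ for all $k \ge 0$. If $n \in J_{\tau}$, then $n$ and $n - kz_{\tau}$ generate the same face of $N$, because $2(n - kz_{\tau}) = n + (n - 2kz_{\tau})$. If moreover $ln' = n + n''$ with $l \ge 1$ and $n', n'' \in N$, then
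\[
2l(n' - kz_{\tau}) = ln' + (n - 2lkz_{\tau}) + n'',
\]
and Lemma~\ref{lem:SN} shows that $n' \in J_{\tau}$. So membership in $J_{\tau}$ depends only on the face which an element generates. It follows that translation by $z_{\tau}$ is a bijection of $J_{\tau} \setminus J'$, for any union $J'$ of ideals $J_{\sigma}$.

\smallskip
\noindent{\bf Step~2: An acyclic Koszul complex.}
Let $\sK$ be the tensor product over $\Z[N]$ of the complexes $\Cone(cw_{\tau})$, for all $\tau$ with $W_{\tau} = S$. Here and below, elements of $N$ are regarded as monomials. The projection $G^+ \to G$ gives a $G$-grading, in which all $z_{\tau}$ have degree zero. Let $\sE$ be the part of $G$-degree $m$ of $HH(\Z[N]) \otimes \sK$. We show that $\sE[w_{\tau}^{-1}]$ is acyclic for all $\tau \in \sT$, by descending induction on the rank of $W_{\tau}$.

This is clear if $W_{\tau} = S$. Suppose that $W_{\tau} \neq S$, and let $A' = \{a \in A \mid \tau a \in \sT\}$. By induction, $\sE[w_{\tau}^{-1}]$ becomes acyclic on inverting any $z_{\tau a}$ with $a \in A'$. So it suffices to show that it becomes acyclic on tensoring with $\bigotimes_{a \in A'} \Cone(z_{\tau a})$. Let $J = \bigcup_{a \in A'} J_{\tau a}$. By Step~1, we can apply Lemma~\ref{lem:Exc} to the ideals $J_{\tau a}$ one after another, and replace $\Z[N]$ by $\Z[N]/(J)$. We are reduced to showing that the Hochschild complex of
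\[
\Lambda = (\Z[N]/(J))[w_{\tau}^{-1}]
\]
is zero in $G$-degree $m$.

Let $n \in N$ be non-zero in $\Lambda$, and write a multiple of $n$ as a sum of generators of $N_0$. Suppose that one of them is $a$ or $a + w_{\sigma} - kz_{\sigma a}$, with $a \in A'$. By Step~1, $a$ lies in the face generated by $n$. As $a + w_{\tau} \in J_{\tau a}$, we get $n + w_{\tau} \in J$, a contradiction. So the $G$-degree of $n$ is a non-negative rational combination of $A \setminus A'$. It remains to see that $m$ is not such a combination.

Let $a \in A \setminus A'$ and $F = F_a \vee W_{\tau}$. Then $S(F) \subset W_{\tau}$. By Proposition~\ref{prop:Structure}(1) for $F$, the element $a$ is a sum of atoms and units of $M[-W_{\tau}]$. If $m$ were a combination as above, then such a sum would be interior in $M[-W_{\tau}]$. By (A), we would have $M[-W_{\tau}] = \gp(W_{\tau}) \oplus \N^t$. Lemma~\ref{lem:Small}(4) would then give $S \subset W_{\tau}$, contrary to our assumption. This completes the induction.

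For the empty word, we find that $\sE$ is acyclic. Since $HH_0(\Z[N])$ is non-zero in $G$-degree $m$, the product $\sK$ has at least one factor. So $HH(\Z[G^+]) \otimes \sK$ is acyclic too. We conclude that the complex
\begin{equation}\label{eqn:Acyclic}
\Cone\big(HH(\Z[N]) \to HH(\Z[G^+])\big) \otimes \sK
\end{equation}
is acyclic in $G$-degree $m$.

\smallskip
\noindent{\bf Step~3: Specialization.}
By the choice of $A$, we can view $\gamma \otimes 1$ as a cycle of \eqref{eqn:Acyclic}. It bounds a chain $\eta$, which we take homogeneous for the $G^+$-grading. The components of $\eta$ have weights $m - c\sum w_{\tau}$, where the sum runs over a set of factors of $\sK$.

We define a homomorphism $\theta: G^+ \to G$ which is the identity on $G$, by induction on the length of words. Suppose that $\theta(w_{\tau}) \in \Int W_{\tau}$ and $\tau a \in \sT$. Then $a + \theta(w_{\tau})$ is interior in $F = F_a \vee W_{\tau}$. We choose $\theta(z_{\tau a}) \in \Int S(F)$ with $h_F(\theta(z_{\tau a}))$ very small. Then $\theta(w_{\tau a}) \in \Int W_{\tau a}$.

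By Lemmas~\ref{lem:SN} and~\ref{lem:Small}, we can arrange that $\theta$ sends the above weights into $\Int M$, and any given finite set of the generators \eqref{eqn:Gens} into $M$. Every $n \in N$ has two consecutive multiples in $N_0$, and $M$ is seminormal. So we can arrange that the finitely many elements of $N$ occurring in $\eta$ are sent into $M$.

Applying $\theta$ to $\eta$, we see that $\gamma \otimes 1$ is a boundary in $C \otimes \bigotimes_{\tau} \Cone(ce_{\tau})$, where $\tau$ runs over the factors of $\sK$ and $e_{\tau} = \theta(w_{\tau}) \in \Int S$. Since $C$ has no homology below degree $j$, the $j$-th homology of this complex is the quotient of $H_j(C)$ by the images of the $ce_{\tau}$. The proposition follows.
\end{proof}

\subsection{The homological form of the main theorem}

\begin{thm}\label{thm:Vanish}
For a seminormal monoid $M$ of finite rank, the following are equivalent.
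\begin{enumerate}
\item $M$ is almost free.
\item $C_m$ is acyclic for every $m \in M$.
\item There is a field $k$ such that $H_i(C_m \otimes k) = 0$ for all $m \in M$ and $i \le 2$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (2) implies (3). Each of (1) and (3) implies (D$'$) and (A), the latter by Proposition~\ref{prop:Low}. So it suffices to deduce (1) and (2) from (D$'$) and (A).

To prove (2), we replace $M$ by $F_m$ and show that $C$ is acyclic. We have $H_0(C) = 0$. If $H_i(C) = 0$ for $i < j$, then Corollary~\ref{cor:Ann} and Proposition~\ref{prop:Div} together give $H_j(C) = 0$. This proves (2). In particular, $H_1(B_m(M)) \to G_m$ is surjective, which gives (D).
\end{proof}

\section{The main theorems}\label{sec:MT}

\subsection{$K$-theory and the cyclic bar construction}
Fix a non-zero regular ring $R$, and let $Q(M)$ be the cofiber of $K(R[M]) \to KH(R[M])$. The comparison in this subsection is a variant of the method of \cite{CHWW-0}, \cite{CHWW-p} and \cite{CHWW-m}. We give the proof, since we need it without dilations and in both directions.

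\begin{prop}\label{prop:Trace}
Let $M$ be a seminormal monoid.
\begin{enumerate}
\item If all $C_m$ are acyclic, then $Q(M) = 0$.
\item If $R_{\Q} \neq 0$ and $\pi_iQ(M) = 0$ for $i \le 3$, then $H_i(C_m \otimes \Q) = 0$ for all $m$ and $i \le 2$.
\item If $pR = 0$ for a prime $p$ and $\pi_iQ(M \times \N) = 0$ for $i \le 3$, then $H_i(C_m \otimes \F_p) = 0$ for all $m$ and $i \le 2$.
\end{enumerate}
\end{prop}

We treat rational and mod $p$ coefficients together, and we write $\T$ for the circle group. For a scheme $X$, let $E(X)$ be the negative cyclic homology $HN(X_{\Q}/\Q)$ in the rational case, and $TC(X)/p$ in the mod $p$ case. Let $K'$ and $KH'$ denote $K$ and $KH$ with the chosen coefficients, and let $K^{\rm inf}$ be the fiber of the trace $K' \to E$. Both $K^{\rm inf}$ and $KH'$ satisfy $cdh$-descent by \cite[Theorem~E]{LT}. Hence so does the cofiber $L$ of $K^{\rm inf} \to KH'$. The natural map $E \to L$ has the same cofiber as $K' \to KH'$. In particular, it is an equivalence on regular schemes.

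For a cyclotomic spectrum $Y$ in the sense of \cite{NS}, put
\[
E[Y] = (HH(R_{\Q}) \otimes Y)^{h\T} \quad \mbox{or} \quad E[Y] = TC(THH(R) \otimes Y)/p
\]
in the two cases. This functor is exact. We omit $\Sigma^{\infty}_+$ from the notation, so that $E(R[M]) = E[B(M)]$. The Frobenius maps of $B(G)$ multiply weights by primes. So a partition of $G$ into sets which are stable under positive multiples splits $B(G)$ as a cyclotomic spectrum. The cyclic subset
\[
\wt{B}(M) = \coprod_{m \in M} B_m(G_m) \subset B(G)
\]
is stable under the Frobenius maps. The cofiber $\sC(M)$ of $B(M) \to \wt{B}(M)$ is a connective cyclotomic spectrum with homology $\bigoplus_m H_*(C_m)$.

\begin{lem}\label{lem:cdh}
For finitely generated seminormal monoids $N$, there are isomorphisms $\pi_*L(R[N]) \simeq \pi_*E[\wt{B}(N)]$. They are compatible with the maps from $\pi_*E(R[N])$ and with inclusions of monoids.
\end{lem}
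\begin{proof}
For a face $F$ of $N$, let $\Phi_F$ be the summand of $E(R[\gp(F)])$ given by the weights in $\Int F$. It is defined by virtue of Lemma~\ref{lem:SN}, and $E[\wt{B}(N)] = \bigoplus_F \Phi_F$. Let $L_F$ be the fiber of $L(R[F]) \to L(R[F]/(\Int F))$.

\smallskip
\noindent{\bf Claim:} The map $L_F \to L(R[\gp(F)]) = E(R[\gp(F)])$ is an equivalence onto $\Phi_F$.

Choose a regular fan $\Delta$ subdividing the dual cone $\sigma$ of $F$. It gives a smooth toric $R$-scheme, which is proper over $\Spec(R[F])$ and isomorphic to it over the torus. For a set $I$ of rays of $\Delta$, let $D_I$ be the intersection of the corresponding boundary divisors. By $cdh$-descent, $L_F$ is the total fiber of the cube $I \mapsto E(D_I)$. We compute each $E(D_I)$ by Zariski descent for the charts indexed by $\tau \in \Delta$. This gives $L_F = E[Y]$, where $Y$ is a finite limit of cyclic bar constructions, graded by $\gp(F)$.

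The chart $\tau$ has a monoid of the form $\N^a \times \Z^b$. On this chart, the total fiber in weight $m$ is $B_m(\gp(F))$ if $m$ is positive on all rays of $\tau$, and is zero otherwise. Let $\Delta_m$ be the poset of cones having a ray on which $m \le 0$. It follows that $Y_m$ is the fiber of the map from $B_m(\gp(F))$ to the limit of the constant diagram on $\Delta_m$ with this value.

If $m \in \Int F$, then $\Delta_m$ is empty. Otherwise, $\Delta_m$ deformation retracts to the poset of non-zero cones on which $m \le 0$. This poset has the homotopy type of $\{v \in \sigma \setminus \{0\} \mid v(m) \le 0\}$, as in the standard computation of toric cohomology \cite[\S~3.5]{Fulton}. That set is non-empty and convex, so $Y_m = 0$. This proves the claim.

\smallskip
The inclusions $F \subset N$ give a map $\bigoplus_F L_F \to L(R[N])$. It is an equivalence, as one sees by filtering $\Spec(R[N])$ by closed unions of orbits and using descent for closed covers. Now consider the restrictions to the orbits,
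\[
\pi_*L(R[N]) \to \prod_{F'} \pi_*E(R[\gp(F')]) \leftarrow \pi_*E[\wt{B}(N)],
\]
where the component $F'$ kills the weights outside $F'$. On the summand indexed by $F$, this component is zero if $F \not\subset F'$, and is induced by $\gp(F) \subset \gp(F')$ otherwise. This description holds on both sides. So both maps are injective and have the same image. The resulting isomorphism has the asserted compatibilities, since the restriction maps have them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Trace}]
The monoid $M$ is the filtered union of its finitely generated seminormal submonoids $N$, and $Q(M)$ is the colimit of the $Q(N)$. By Lemma~\ref{lem:cdh} and the long exact sequences, a homotopy group of $Q(M)$ with the chosen coefficients vanishes if and only if the same group of $\varinjlim_N E[\sC(N)]$ does. We claim that this colimit is
\begin{equation}\label{eqn:Colim}
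\Sigma(HH(R_{\Q}) \otimes \sC(M))_{h\T} \quad \mbox{or} \quad TC(THH(R) \otimes \sC(M))/p.
\end{equation}
The second formula holds because $TC/p$ commutes with all colimits of connective cyclotomic spectra \cite[\S~2]{CMM}. For the first, note that $\sC(N)$ vanishes in weight zero. For $m \neq 0$, a homomorphism $\gp(N) \to \Z$ which sends $m$ to $n > 0$ gives a $\T$-map $B_m(\gp(N)) \to B_n(\Z) \simeq \T/\mu_n$. So $\sC(N)$ is rationally a retract of a spectrum induced from the trivial group. The Tate construction therefore vanishes, and homotopy fixed points agree with suspended homotopy orbits. The latter commute with colimits.

In the situation of (1), we have $\sC(M) = 0$. So $Q(M)$ vanishes rationally and modulo every prime, and hence is zero. Assertion (2) follows from \eqref{eqn:Colim}, since homotopy orbits under $\T$ preserve the lowest non-zero homotopy group.

For (3), we use the Verschiebung, as in the theory of curves on $K$-theory \cite{Hess}. Let $Y = THH(R) \otimes \sC(M)$ and $P = \bigoplus_{n \ge 1} B_n(\Z)$. Then $\sC(M) \otimes P$ is a summand of $\sC(M \times \N)$. So $TC(Y \otimes P)/p$ has no homotopy in degrees $\le 3$.

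The cyclotomic spectrum $P$ comes from the free loops of positive degree in the circle, and this structure is functorial in the target space \cite[\S~IV.3]{NS}. Let $\mu_p$ act by rotating the target. The $p$-fold covering gives a cyclotomic map $P_{h\mu_p} \to P$, which is an equivalence onto the summands with $p \mid n$. Let $P'$ be its cofiber. Since $TC/p$ commutes with colimits, $TC(Y \otimes P')/p$ has no homotopy in degrees $\le 3$ either.

As a spectrum with $\T$-action, $P'$ is the sum of the $\T/\mu_n$ with $p \nmid n$. So it comes from a one-dimensional free $\mu_p$-complex, and $(Y \otimes P')^{t\mu_p} = 0$. The formula of \cite{NS} for $TC$ now gives $TC(Y \otimes P')/p = (Y \otimes P')^{h\T}/p$. The summand for $n = 1$ is $\Sigma Y/p$. Hence $\pi_i(Y/p) = 0$ for $i \le 2$. As $THH(R)$ is an $\F_p$-module spectrum with $\pi_0 = R \neq 0$, we get (3).
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:Main-1} and~\ref{thm:Main-2}}
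If $N$ is finitely generated, then $R[N]$ has an $\N$-grading whose degree zero part is the algebra of the group of units of $N$. By the homotopy invariance of $KH$ \cite{Weibel} and passage to colimits, we get
\begin{equation}\label{eqn:KH}
K(R[U]) \simeq KH(R[U]) \simeq KH(R[M]).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Main-1}]
By \eqref{eqn:KH}, condition (3) says that $K(R[M]) \simeq KH(R[M])$ for all regular $R$. So (4) implies (3), by Theorem~\ref{thm:Vanish} and Proposition~\ref{prop:Trace}(1). Applying (3) to the polynomial rings over $R$, we get (2). Clearly (2) implies (1).

Assume (1). We may take $R$ to be a domain. By \cite[Corollary~2.1]{Vorst}, the ring $R[M]$ is $K_i$-regular for all $i \le 2$. In particular, its Picard group does not change under polynomial extensions, so it is a seminormal ring \cite{Swan}. Looking at monomials, we see that $M$ is seminormal.

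The spectral sequence $N^sK_i \Rightarrow KH_{s+i}$ of \cite{Weibel} shows that $Q(M)$ and $Q(M \times \N)$ have no homotopy in degrees $\le 3$. By parts (2) and (3) of Proposition~\ref{prop:Trace}, condition (3) of Theorem~\ref{thm:Vanish} holds for $k = \Q$ or $k = \F_p$. Hence $M$ is almost free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main-2}]
By \eqref{eqn:KH}, we have $\pi_iQ(M) \simeq K_{i-1}(R[M])/K_{i-1}(R)$. So $M$ is almost free, by Proposition~\ref{prop:Trace}(2) and Theorem~\ref{thm:Vanish}. We conclude by Theorem~\ref{thm:Main-1}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:Main-3} and~\ref{thm:Main-4}}

\begin{proof}[Proof of Theorem~\ref{thm:Main-3}]
Define $\ell: \Z^4 \to \R^3$ by
\[
\ell(a,b,c,d) = (a + d\sqrt{2},\ b + d\sqrt{3},\ c + d\sqrt{5}).
\]
Its image is dense by Kronecker's theorem. Let $O$ be the open cone $z > \sqrt{x^2 + y^2}$, and put $M = \{0\} \cup \ell^{-1}(O)$. This monoid is normal with group $\Z^4$, and its only faces are $0$ and $M$.

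Let $0 \neq m \in M$. Every element which maps into the non-empty open set $O \cap (\ell(m) - O)$ is a proper divisor of $m$. So $M$ has no atoms. Moreover, the divisors of $m$ generate a subgroup which contains the preimage of a neighborhood of zero. By density, this subgroup is $\Z^4$. Hence $M$ is almost free, and Theorem~\ref{thm:Main-1} applies.

In the group of a filtered colimit of free monoids, inequalities $a_1, a_2 \le b_1, b_2$ can always be interpolated by an element $g$. Choose the $\ell(a_i)$ close to $(\pm 1, 0, 0)$, and the $\ell(b_i)$ close to $(0, \pm 1, 3/2)$. Then $a_1, a_2 \le b_1, b_2$. But the last coordinate of $\ell(g)$ would be both greater and less than $3/4$. So $M$ is not such a colimit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main-4}]
The monoid $M = \bigcup_k \phi^{-k}(N)$ is normal of finite rank, has no non-trivial units, and $K(R[M])$ is the colimit of $K(R[N])$ along $\phi_*$. So it suffices to check (D) and (A). Since $\phi$ is an automorphism of $M$, we only need to consider elements $m \in N$.

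Let $\ell$ be an integral linear form defining a facet of $N$. Suppose that the sequence $\ell(\phi^k(m))$ takes a non-zero value infinitely often. By the Skolem--Mahler--Lech theorem \cite{Lech}, it takes this value on an arithmetic progression. Then some power of $\phi$ has the eigenvalue $1$, which is excluded. So for $k \gg 0$, each of the finitely many numbers $\ell(\phi^k(m))$ is either zero or as large as we wish.

Let $b_k$ be the sum of the atoms of $N$ which lie in the face of $N$ generated by $\phi^k(m)$. We get $\phi^k(m) - 2b_k \in N$ for $k \gg 0$. So the divisors of $\phi^k(m)$ generate this face for all large $k$, which gives (D). Furthermore, $m$ is the sum of $\phi^{-k}(b_k)$ and $m - \phi^{-k}(b_k)$, both of which generate $F_m$. Hence $m$ is not an atom of any localization of $M$, and (A) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} W. Bruns, J. Gubeladze, {\sl Polytopes, rings, and $K$-theory}, Springer Monographs in Mathematics, Springer, 2009.

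\bibitem{CMM} D. Clausen, A. Mathew, M. Morrow, {\sl $K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. {\bf 34} (2021), 411--473.

\bibitem{CHWW-0} G. Corti\~nas, C. Haesemeyer, M. Walker, C. Weibel, {\sl The $K$-theory of toric varieties}, Trans. Amer. Math. Soc. {\bf 361} (2009), 3325--3341.

\bibitem{CHWW-p} G. Corti\~nas, C. Haesemeyer, M. Walker, C. Weibel, {\sl The $K$-theory of toric varieties in positive characteristic}, J. Topol. {\bf 7} (2014), 247--286.

\bibitem{CHWW-m} G. Corti\~nas, C. Haesemeyer, M. Walker, C. Weibel, {\sl The $K$-theory of toric schemes over regular rings of mixed characteristic}, arXiv:1703.07881.

\bibitem{Fulton} W. Fulton, {\sl Introduction to toric varieties}, Ann. of Math. Studies {\bf 131}, Princeton University Press, 1993.

\bibitem{Gub-A} J. Gubeladze, {\sl Anderson's conjecture and the maximal monoid class over which projective modules are free}, Math. USSR-Sb. {\bf 63} (1989), 165--180.

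\bibitem{Gub-S} J. Gubeladze, {\sl Nontriviality of $SK_1(R[M])$}, J. Pure Appl. Algebra {\bf 104} (1995), 169--190.

\bibitem{Gub-N} J. Gubeladze, {\sl The nilpotence conjecture in $K$-theory of toric varieties}, Invent. Math. {\bf 160} (2005), 173--216.

\bibitem{Gub-G} J. Gubeladze, {\sl Global coefficient ring in the nilpotence conjecture}, Proc. Amer. Math. Soc. {\bf 136} (2008), 499--503.

\bibitem{HH} C. Haesemeyer, G. Henderson-Walshe, {\sl $K_2$-regularity is equivalent to smoothness for toric varieties}, arXiv:2608.27761.

\bibitem{Hess} L. Hesselholt, {\sl On the $p$-typical curves in Quillen's $K$-theory}, Acta Math. {\bf 177} (1996), 1--53.

\bibitem{KS} A. Krishna, H. P. Sarwar, {\sl $K$-theory of monoid algebras and a question of Gubeladze}, arXiv:1610.01825.

\bibitem{LT} M. Land, G. Tamme, {\sl On the $K$-theory of pullbacks}, Ann. of Math. {\bf 190} (2019), 877--930.

\bibitem{Lech} C. Lech, {\sl A note on recurring series}, Ark. Mat. {\bf 2} (1953), 417--421.

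\bibitem{NS} T. Nikolaus, P. Scholze, {\sl On topological cyclic homology}, Acta Math. {\bf 221} (2018), 203--409.

\bibitem{Quillen} D. Quillen, {\sl Higher algebraic $K$-theory I}, Lecture Notes in Math. {\bf 341}, Springer, 1973, 85--147.

\bibitem{Shen} W. Shen, {\sl On higher Du Bois singularities and $K$-regularity}, preprint, 2025.

\bibitem{Swan} R. Swan, {\sl On seminormality}, J. Algebra {\bf 67} (1980), 210--229.

\bibitem{Vorst} T. Vorst, {\sl Localization of the $K$-theory of polynomial extensions}, Math. Ann. {\bf 244} (1979), 33--53.

\bibitem{Weibel} C. Weibel, {\sl Homotopy algebraic $K$-theory}, Contemp. Math. {\bf 83} (1989), 461--488.

\end{thebibliography}
\end{document}
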